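\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\cS}{\mathcal S}

\begin{document}
\title{Optimal rates and domains of attraction for Smoluchowski's coagulation equation with diagonal kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a stability estimate, pointwise in size and uniform in time, for any two solutions of the coagulation equation with a diagonal kernel of homogeneity $\gamma<1$. The data may be unbounded and may have infinite mass, the constant depends only on $\gamma$, and the exponent is optimal. It follows that every solution with finite mass approaches an oscillating self-similar solution. For compactly supported data the error at time $\tau$ is exactly of order $\tau^{-\kappa}$, where $\kappa=(\log_2(1+2^{1-\gamma})-1)/(1-\gamma)$, and we identify its leading term. We also find all nonconstant scaling limits, including those with fat tails, and characterize their domains of attraction.
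\end{abstract}

\section{Introduction}

In Smoluchowski's model of coagulation, clusters of sizes $\xi$ and $\xi'$ merge at a rate $K(\xi,\xi')$. For homogeneous $K$ one would like to know which initial data lead to self-similar behaviour of the number density $F(\tau,\xi)$, and how quickly this happens. For the solvable kernels, Menon and Pego \cite{MP} answered the first question in terms of regular variation, and rates were obtained in \cite{CMM,Sr}. Convergence with a rate is also known for small bounded perturbations of the constant kernel \cite{CT}.

Here we answer both questions for the diagonal kernel $K(\xi,\xi')=\xi^{1+\gamma}\delta(\xi-\xi')$ with $\gamma<1$, that is, for the equation
\begin{equation}\label{F}
\partial_\tau F(\tau,\xi)=2^{-3-\gamma}\xi^{1+\gamma}F^2(\tau,\xi/2)-\xi^{1+\gamma}F^2(\tau,\xi)\,.
\end{equation}
Leyvraz \cite{Le} constructed a self-similar solution of \eqref{F} with finite mass. Niethammer and Vel\'azquez \cite{NV} found self-similar solutions with tails $\xi^{-1-\rho}$ for all $\rho\in(\gamma,1)$, and left open the problem of finding their domains of attraction. The work closest to the present one is that of Lauren\c{c}ot, Niethammer and Vel\'azquez \cite{LNV}. They use the fact that \eqref{F} splits into independent systems on the fibres $\{2^k\xi:k\in\Z\}$. If the mass is finite and $\xi^{1+\gamma}F(0,\xi)$ is bounded, they show that each fibre approaches the self-similar solution with its own mass. Their proof rests on compactness and gives no rate.

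We remove both assumptions on the data and give the optimal rate. All our results come from one inequality, which measures how fast a solution at size $\xi$ forgets the initial data at sizes much smaller than $\xi$.

\section{Main results}

\subsection{Reformulation of the problem}

We use throughout the constants
\[
\alpha=(1-\gamma)\ln2\,,\qquad q=e^{-\alpha}\,,\qquad a=\frac1{1-q}\,,\qquad r=\frac{2q}{1+q}=q^\kappa\,.
\]
Since $q<r<\sqrt q$, we have $1/2<\kappa<1$. For $\gamma=0$ the value is $\kappa=\log_2(3/2)$. Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on $\gamma$.

As in \cite{LNV} we set $\xi=2^\eta$ and $G(\tau,\eta)=\xi^{1+\gamma}F(\tau,\xi)$, which gives
\begin{equation}\label{G}
\partial_\tau G(\tau,\eta)=qG^2(\tau,\eta-1)-G^2(\tau,\eta)\,.
\end{equation}
The mass density is $e^{\alpha\eta}G$, up to a factor $\ln2$, and the fibres are the sets $\theta+\Z$ with $\theta\in[0,1)$. Our main unknown is
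\begin{equation}\label{pdef}
p(\tau,\eta)=\sum_{j\ge0}q^jG(\tau,\eta-j)\,.
\end{equation}
Thus $e^{\alpha\eta}p(\tau,\eta)$ is the mass carried by $\eta$ and the smaller sizes of its fibre.

\begin{definition}
A datum is a measurable function $p^0\colon\R\to[0,\infty)$ with $p^0(\eta)\ge qp^0(\eta-1)$ for all $\eta$. A solution with this datum is a pair $(p,G)$, of class $C^1$ in $\tau\in[0,\infty)$ for each $\eta$, such that
\[
\partial_\tau p=-G^2\,,\qquad G(\tau,\eta)=p(\tau,\eta)-qp(\tau,\eta-1)\ge0\,,\qquad p(0,\cdot)=p^0\,,
\]
and \eqref{pdef} holds for $\tau>0$.
\end{definition}

These equations say that $G$ solves \eqref{G} and that no mass is injected from size zero at positive times. Every nonnegative $F(0,\cdot)$ with $\int_0^R\xi F(0,\xi)\,d\xi<\infty$ for all $R$ gives a datum by \eqref{pdef}, after modification on a null set. Bounded nonnegative solutions of \eqref{G}, such as those of \cite{LNV}, are solutions in this sense, because \eqref{pdef} can then be differentiated term by term. The definition also allows mass to sit at size zero initially.

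We shall see in Lemma~\ref{L.wp} that each datum has exactly one solution, that $\tau G\le a$, and that $\tau G$ is nondecreasing in $\tau$. For $0<b\le\alpha$ let $H_b=G(1,\cdot)$ for the datum $e^{-b\eta}$. The problem is invariant under
\begin{equation}\label{sym}
p\longmapsto\lambda p(\lambda\tau,\eta+y)\,,\qquad\lambda>0\,,\ y\in\R\,.
\end{equation}
By uniqueness on each fibre, if $m>0$ is $1$-periodic, then
\begin{equation}\label{ss}
p^0(\eta)=m(\eta)e^{-b\eta}\quad\text{gives}\quad G(\tau,\eta)=\frac1\tau H_b\Big(\eta-\frac{\ln(m(\eta)\tau)}b\Big)\,.
\end{equation}
By Lemma~\ref{L.wp}, $H_b$ is positive, bounded and nonincreasing, and \eqref{G} then forces $H_b(-\infty)=a$. It follows from Corollary~\ref{C.unique} below that, up to normalization, $H_\alpha$ is the profile of \cite{Le}, and $H_b$ with $b<\alpha$ is the profile of \cite{NV} with $\rho=\gamma+b/\ln2$.

\subsection{Main results}

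We measure relative errors by
\[
d(u,v)=\frac{|u-v|}{u+v}\,,\qquad d(0,0)=0\,.
\]
This is a scale-invariant metric on $[0,\infty)$, since $d(u,v)=\tanh(\frac12|\ln(u/v)|)$.

\begin{theorem}\label{T.stab}
Let $(p,G)$ and $(\tilde p,\tilde G)$ be any two solutions and set
\[
\Delta(\eta)=\sum_{j\ge0}r^j\,d\big(p^0(\eta-j),\tilde p^0(\eta-j)\big)\,.
\]
Then, for all $\tau\ge0$ and $\eta\in\R$,
\begin{equation}\label{stab}
|p-\tilde p|+|G-\tilde G|\le C\,(p+\tilde p)\,\Delta\,,\qquad\text{and hence}\qquad\tau|G-\tilde G|\le C\Delta\,.
\end{equation}
The number $r$ cannot be replaced by a smaller one, even if $\tilde p^0=e^{-b\eta}$ for a prescribed $b\in(0,\alpha]$.
\end{theorem}

Now let $G^0=G(0,\cdot)\ge0$ have finite mass, so that $d\mu=e^{\alpha\eta}G^0\,d\eta$ is a finite measure, and let $p^0$ be given by \eqref{pdef}. The mass of the fibre through $\eta$ is
\[
m(\eta)=\sum_{k\in\Z}e^{\alpha(\eta+k)}G^0(\eta+k)\,.
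\]
We discard the null set where $m=\infty$. Let $(\bar p,\bar G)$ be the solution \eqref{ss} with this $m$ and $b=\alpha$, extended by zero where $m=0$. We want to estimate
\[
E(\tau)=\int_\R e^{\alpha\eta}\,|G(\tau,\eta)-\bar G(\tau,\eta)|\,d\eta\,.
\]
Where $m>0$ we define
\[
T(\eta)=\frac{e^{\alpha\eta}}{m(\eta)}\,,\qquad T_*(\eta)=\inf\{T(\eta+k):k\in\Z,\ G^0(\eta+k)>0\}\,.
\]
The front of $\bar G$ reaches $\eta$ at time $T(\eta)$, and it reaches the smallest initially occupied size of the fibre at time $T_*(\eta)$.

\begin{theorem}\label{T.rate}
(i) For every $G^0\ge0$ with finite mass and every $\tau>0$,
\begin{align}
E(\tau)&\le C\int\min\{1,(T/\tau)^\kappa\}\,d\mu\,,\label{upper}\\
E(\tau)&\ge c\int\min\{1,(T_*/\tau)^\kappa\}\,d\mu+c\,\mu\{T>\tau\}\,.\label{lower}
\end{align}
(ii) There is a continuous function $\Lambda\not\equiv0$ on $(0,\infty)$, depending only on $\gamma$, with the following property. On each fibre $\theta+\Z$ with $m>0$, $T_*>0$ and $\sum_ke^{\alpha(1+\kappa)k}G^0(\theta+k)<\infty$,
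\[
\tau G(\tau,\eta)=\tau\bar G(\tau,\eta)-\Big(\frac{T_*}\tau\Big)^\kappa\Big[\Lambda\Big(\frac\tau{T(\eta)}\Big)+o(1)\Big]\qquad\text{as }\tau\to\infty\,,
\]
uniformly for $\tau/T(\eta)$ in compact subsets of $(0,\infty)$.
\end{theorem}

If each fibre initially has at most one occupied size, then $T=T_*$ holds $\mu$-almost everywhere, and the two bounds in (i) agree up to a constant at all times. Part (ii) shows that, apart from the mass, the first correction remembers only the smallest occupied size.

\begin{corollary}\label{C.rate}
For all data with finite mass, $E(\tau)\to0$ as $\tau\to\infty$. For $0<\nu<\kappa$ we have $E(\tau)=O(\tau^{-\nu})$ if and only if $\mu\{T>\tau\}=O(\tau^{-\nu})$. If $\mu\ne0$ has compact support, then $\tau^\kappa E(\tau)$ stays between two positive constants for $\tau\ge1$.
\end{corollary}

The main theorem of \cite{LNV} is the statement $E(\tau)\to0$ for $G^0\in L^\infty(\R)$. The data are prescribed there at $\tau=1$, which amounts to using $\bar G(\tau+1)$ in place of $\bar G(\tau)$. Since $\bar G$ conserves mass and $\tau\bar G$ is nondecreasing, this changes $E$ by at most $2\mu(\R)/\tau$ and does not affect the corollary.

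We turn to data of arbitrary mass. A \emph{time scale of index $b>0$} is a positive, continuous, strictly increasing function $U$, defined for large arguments, such that $U(y+x)/U(y)\to e^{bx}$ as $y\to\infty$ for every $x$. In the variable $\xi$ this is regular variation.

\begin{theorem}\label{T.dom}
Let $(p,G)$ be any solution.

(i) Let $U$ be a time scale of index $b\in(0,\alpha]$, let $m>0$ be measurable and $1$-periodic, and assume that
\begin{equation}\label{RV}
\lim_{y\to\infty}\int_y^{y+1}d\big(U(\eta)p^0(\eta),m(\eta)\big)\,d\eta=0\,.
\end{equation}
Then, with $\sigma=U^{-1}$, as $\tau\to\infty$,
\[
\tau G(\tau,x+\sigma(\tau))-H_b\Big(x-\frac{\ln m(x+\sigma(\tau))}b\Big)\to0\qquad\text{in }L^1_{\rm loc}(\R)\,.
\]

(ii) Conversely, let $\sigma$ be continuous with $\sigma(\tau)\to\infty$, and assume that $\tau G(\tau,\cdot+\sigma(\tau))$ converges in $L^1_{\rm loc}(\R)$ to a function $H$ that is not almost everywhere constant. Then $H$ is a translate of $H_b$ for some $b\in(0,\alpha]$, and \eqref{RV} holds with $m\equiv1$ for some time scale of index $b$.
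\end{theorem}

The domain of attraction of $H_b$ is therefore exactly the set of data that satisfy \eqref{RV} with $m\equiv1$. This answers the question in \cite{NV}. Part (i) also shows that the oscillations found in \cite{LNV} occur for every tail exponent.

\begin{corollary}\label{C.unique}
Let $b>0$, and let $H\ge0$ be bounded, nonconstant and such that $\tau^{-1}H(\eta-b^{-1}\ln\tau)$ solves \eqref{G}. Then $b\le\alpha$ and $H$ is a translate of $H_b$.
\end{corollary}

Theorem~\ref{T.stab} is proved in Section~\ref{S.stab}. The equation for $p$ is a semi-discrete Hamilton--Jacobi equation with a convex Hamiltonian, so it suffices to estimate its linearization about an arbitrary solution. We do this by duality, in the spirit of the adjoint method \cite{Ev,CGT}, using a monotonicity property of B\'enilan--Crandall type \cite{BC}. The main new ingredient is Lemma~\ref{L.weight}, which gives an explicit supersolution of the adjoint equation with the optimal factor $r$. Sections~\ref{S.rate} and~\ref{S.dom} treat finite mass and domains of attraction.

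\section{Proof of Theorem~\ref{T.stab}}\label{S.stab}

We fix a fibre and write $p_k(\tau)=p(\tau,\theta+k)$ and $g_k(\tau)=G(\tau,\theta+k)$. A dot denotes $d/d\tau$. Then
\begin{equation}\label{lattice}
\dot p_k=-(p_k-qp_{k-1})_+^2\,,\qquad\dot g_k=qg_{k-1}^2-g_k^2\,.
\end{equation}
Since $\dot g_k\ge-g_k^2$ and $\dot p_k\ge-g_kp_k$, we have for $t\le\tau$
\begin{equation}\label{gron}
g_k(t)e^{-\int_t^\tau g_k}\le g_k(\tau)\,,\qquad p_k(t)e^{-\int_t^\tau g_k}\le p_k(\tau)\,.
\end{equation}
We begin with well-posedness. A comparison principle for cumulative masses similar to (b) below was already used in \cite{LNV}.

\begin{lemma}\label{L.wp}
Every datum has a unique solution, and the following hold.

(a) $\tau g_k(\tau)$ is nondecreasing and at most $a$, and
\begin{equation}\label{pbounds}
\frac{p_k(0)}{1+\tau p_k(0)}\le p_k(\tau)\le\min\Big\{p_k(0),\frac{a^2}\tau\Big\}\,.
\end{equation}

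(b) If $\eps\ge0$ and $p_k\le\tilde p_k+\eps q^k$ for all $k$ at $\tau=0$, then the same is true for all $\tau$.

(c) If $p_k(0)>0$ for all $k$, then $g_k(\tau)>0$ for all $k$ and all $\tau>0$.
\end{lemma}

\begin{proof}
We first prove (b), which implies uniqueness. Let $t>0$ and $\eps'>\eps$. By \eqref{pdef}, $p_k(\tau+t)\le p_k(t)\le\eps'q^k$ for all $\tau\geq0$ once $k$ is sufficiently negative. The sequence $\tilde p_k+\eps'q^k$ solves the first equation in \eqref{lattice}, whose right-hand side is nondecreasing in $p_{k-1}$. Scalar comparison and induction on $k$ give $p_k(\tau+t)\le\tilde p_k(\tau)+\eps'q^k$ for all $k$. Now let $t\to0$ and $\eps'\to\eps$.

For existence put $g_k^n\equiv0$ for $k<-n$. Solve the second equation in \eqref{lattice} successively for $k\ge-n$, with $g^n_{-n}(0)=p_{-n}(0)$ and $g_k^n(0)=p_k(0)-qp_{k-1}(0)$ for $k>-n$. Comparison with the solutions $0$ and $a/\tau$ gives $0\le g_k^n\le a/\tau$. The functions $y_k=g_k^n+\tau\dot g_k^n$ satisfy
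\[
\dot y_k=2qg^n_{k-1}y_{k-1}-2g_k^ny_k\,,\qquad y_k(0)\ge0\,,
\]
so they are nonnegative and $\tau g_k^n$ is nondecreasing. The sums $p_k^n=\sum_{j\ge0}q^jg^n_{k-j}$ solve the first equation in \eqref{lattice}, obey the upper bound in \eqref{pbounds}, and increase with $n$ by scalar comparison. Their limit solves the same equation, and it satisfies \eqref{pdef} because $p_k\le a^2/\tau$. The lower bound in \eqref{pbounds} follows from $\dot p_k\ge-p_k^2$.

In case (c), \eqref{pdef} and \eqref{pbounds} show that, given $\tau>0$, we have $g_k(\tau)>0$ for arbitrarily negative $k$. If $g_{k-1}(\tau)>0=g_k(\tau)$, then $\dot g_k(\tau)>0$, which contradicts $g_k\ge0$.
\end{proof}

Multiplying \eqref{pbounds} by $q^{-k}$ and letting $k\to\infty$ shows that the mass of a fibre is conserved if it is finite.

For $\tau>0$ we put $s=\ln\tau$, $h_k=\tau g_k$ and $\pi_k=\tau p_k$, and a prime denotes $d/ds$. By Lemma~\ref{L.wp} and \eqref{pdef},
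\begin{equation}\label{h}
h_k'=h_k+qh_{k-1}^2-h_k^2\ge0\,,\qquad\pi_k'=\pi_k-h_k^2\ge0\,,\qquad\pi_k=h_k+q\pi_{k-1}\,.
\end{equation}
In particular $\max\{h_k,h_k^2\}\le\pi_k\le a^2$.

In the next two lemmas we assume that $p_k(0)>0$ for all $k$, so that $h_k>0$. For a sequence of functions $\Phi=(\Phi_k(s))$ and $\lambda\in\R$ let
\[
\A_k^\lambda\Phi=\Phi_{k-1}'-\Big(h_k+q\frac{h_{k-1}^2}{h_k}-\lambda\Big)\Phi_{k-1}+\Big(1+q-\frac\lambda a\Big)h_k\Phi_k\,.
\]
As we shall see, $\A^0$ is a form of the adjoint linearized operator. The parameter $\lambda$ will allow us to localize in time.

\begin{lemma}\label{L.weight}
There are $\eps\in(0,r]$, depending only on $\gamma$, and locally Lipschitz functions $\Phi_k$ such that
\begin{equation}\label{Phib}
\pi_k^{-r}\le\Phi_k\le36a^5/\pi_k
\end{equation}
and, for almost every $s$, $\A_k^\lambda\Phi\le0$ for all $k\in\Z$ and $|\lambda|\le\eps$.
\end{lemma}

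\begin{proof}
For $\delta\in(0,1]$ to be chosen, define
\[
B_k=a^2+\delta-\pi_{k-1}\,,\qquad\Psi_k=h_k^{-r}+\delta B_k\,,\qquad\Phi_k=\min\{\Psi_k,\,36a^5/\pi_k\}\,.
\]
Since $0\le B_k\le2a^2$ and $h_k\le\pi_k\le a^2$, \eqref{Phib} holds. Fix $k$ and abbreviate
\[
X=h_{k-1},\quad Y=h_k,\quad x=a-X,\quad y=a-Y,\quad\pi=\pi_{k-1},\quad\omega=\pi_{k-2}\,.
\]
We have $x,y\ge0$, $X^2\le\pi\le a^2$ and $q(a^2-\omega)=a^2-\pi-x$. Therefore
\begin{equation}\label{close}
0\le a^2-\pi\le2ax\,,\qquad0\le a^2-\omega\le2ax/q\,.
\end{equation}
The constants $C$ in this proof do not depend on $\delta$.

\emph{Step 1: the term $h_k^{-r}$.} Let $\varrho=X/Y$. Concavity and the definition of $r$ give $(1+q)\varrho^r\le1+q+2q(\varrho-1)$. Hence
\begin{equation}\label{step1}
\begin{split}
\A_k^0(h^{-r})&=-rX^{-r-1}X'-YX^{-r}\big[1+q\varrho^2-(1+q)\varrho^r\big]\\
&\le-rX^{-r-1}X'-qYX^{-r}(\varrho-1)^2\\
&\le-rX^{-r-1}X'-qa^{-2}(x-y)^2\,.
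\end{split}
\end{equation}

\emph{Step 2: the term $B_k$.} By definition
\[
\A_k^0B=-\omega'+(1+q)Y(\omega-\pi)+q\,\frac{Y^2-X^2}Y\,(a^2+\delta-\omega)\,.
\]
We use $Y=X+(x-y)$, $(Y^2-X^2)/Y\le2(x-y)$ and \eqref{close} to obtain
\[
\A_k^0B\le-\omega'+(1+q)X(\omega-\pi)+Cx|x-y|+2q\delta(x-y)\,.
\]
Since $q\omega=\pi-X$ and $\pi'=\pi-X^2$, the first two terms add up to $(X'-S)/q$, where
\[
S=\pi\big(1-(1-q^2)X\big)+qX^2\,.
\]
This expression is affine in $\pi\in[X^2,a^2]$. Its values at the endpoints are $(1+q)X^2x/a$ and $(a-qX)x$. Both are at least $X^2x/a^2$, the second because $a-qX\ge1$. Thus
\begin{equation}\label{step2}
\A_k^0B\le X'/q-X^2x/a^2+Cx|x-y|+2q\delta(x-y)\,.
\end{equation}

\emph{Step 3: the function $\Psi$.} We add $\delta$ times \eqref{step2} to \eqref{step1} and use $C\delta x|x-y|\le qa^{-2}(x-y)^2+C'\delta^2x$. As $X'\ge0$, we find for $\delta\le qr/(2a^2)$ that
\begin{equation}\label{step3}
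\A_k^0\Psi\le-\frac r2X^{-r}\frac{X'}X-\frac{\delta X^2x}{a^2}+C\delta^2x-2q\delta^2y\,.
\end{equation}
Moreover $\A_k^\lambda\Psi=\A_k^0\Psi+\lambda Z$, where
\[
Z=(X^{-r}-a^{-r})+a^{-r}\big(1-(Y/a)^{1-r}\big)+\delta(\pi-\omega)+\delta yB_k/a\,.
\]
If $X\le1/2$, then $X'/X\ge1-X\ge1/2$ by \eqref{h}. For small $\delta$ we get
\[
\A_k^0\Psi\le-\frac r8X^{-r}\,,\qquad|Z|\le CX^{-r}\,.
\]
If $X>1/2$, then \eqref{step3} and \eqref{close} give for small $\delta$
\[
\A_k^0\Psi\le-\frac{\delta x}{8a^2}-2q\delta^2y\,,\qquad|Z|\le C(x+y)\,.
\]
We fix such a $\delta=\delta(\gamma)$. There is then $\eps=\eps(\gamma)\le\min\{r,1/4\}$ such that in both cases $\A_k^\lambda\Psi\le0$ for $|\lambda|\le\eps$.

\emph{Step 4: the minimum.} For almost every $s$, the value and derivative of $\Phi_{k-1}$ are those of one of the two functions in the minimum. If this function is $\Psi_{k-1}$, then $\A_k^\lambda\Phi\le\A_k^\lambda\Psi\le0$, because the coefficient of $\Phi_k$ is positive. Otherwise $X^{-r}+2a^2\ge\Phi_{k-1}\ge36a^3$, so $X\le1/2$ and
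\[
\Phi_{k-1}'=-(1-X^2/\pi)\Phi_{k-1}\le-(1-X)\Phi_{k-1}\le-\Phi_{k-1}/2\,.
\]
Since $Y\Phi_k\le Y\Psi_k\le3a^3$, we conclude that $\A_k^\lambda\Phi\le-\Phi_{k-1}/4+9a^3\le0$.
\end{proof}

The linearization of the equation for $p$ is $\dot w_k+2g_k(w_k-qw_{k-1})=0$. If $w_k(0)=0$, its solution is $w_k=L_kw_{k-1}$, where
\[
(L_kw)(\tau)=2q\int_0^\tau g_k(t)\,e^{-2\int_t^\tau g_k}\,w(t)\,dt\,.
\]
These operators preserve order. Also $L_kp_{k-1}\le p_k$, because $\dot p_k+2g_k(p_k-qp_{k-1})=g_k^2\ge0$.

\begin{lemma}\label{L.lin}
For all $k\in\Z$ and $n\ge1$ we have $L_kL_{k-1}\cdots L_{k-n+1}p_{k-n}\le Cr^np_k$ on $[0,\infty)$.
\end{lemma}

\begin{proof}
After a shift we may take $k=n=N+1$. Let $v_0=p_0$ and $v_j=r^{-1}L_jv_{j-1}$, so that $0\le v_j\le r^{-j}p_j$. We fix $\tau_*=e^{s_*}$ and show that $v_{N+1}(\tau_*)\le Cp_{N+1}(\tau_*)$.

Since $2q/r=1+q$, the functions $f_j=\tau v_j$ satisfy $f_j'=(1-2h_j)f_j+(1+q)h_jf_{j-1}$ for $j\ge1$. By \eqref{h} this is the same as
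\begin{equation}\label{f}
\Big(\frac{f_j}{h_j}\Big)'=(1+q)f_{j-1}-\Big(1+q\frac{h_{j-1}^2}{h_j^2}\Big)f_j\,.
\end{equation}
With $\beta=a(1+q)$ and $\eps$ from Lemma~\ref{L.weight}, define
\[
\zeta_N(s)=e^{-\eps|s-s_*|}\,,\qquad\zeta_{j-1}(s)=\beta\int_0^\infty e^{-\beta t}\zeta_j(s+t)\,dt\quad(1\le j\le N)\,.
\]
Each $\zeta_j$ is an average of translates of $\zeta_N$. Hence $|\zeta_j'|\le\eps\zeta_j$, $\zeta_j(-\infty)=0$ and $\int_\R\zeta_j\,ds=2/\eps$. Furthermore $\zeta_j=\zeta_{j-1}-\zeta_{j-1}'/\beta$. Setting $\lambda=\zeta_{j-1}'/\zeta_{j-1}$, we obtain from \eqref{f} that, almost everywhere,
\begin{equation}\label{dual}
\Big(\Phi_{j-1}\zeta_{j-1}\frac{f_j}{h_j}\Big)'=(1+q)\big[\Phi_{j-1}\zeta_{j-1}f_{j-1}-\Phi_j\zeta_jf_j\big]+\zeta_{j-1}\frac{f_j}{h_j}\,\A_j^\lambda\Phi\,.
\end{equation}
The last term is nonpositive by Lemma~\ref{L.weight}. The two terms in the square bracket are integrable, since $\Phi_jf_j\le Cr^{-j}$.

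The function differentiated in \eqref{dual} is nonnegative, and it tends to zero as $s\to-\infty$. Indeed, $\zeta_{j-1}\to0$, while \eqref{gron} gives $f_j/h_j\le(1+q)\int_0^\tau v_{j-1}=O(\tau)$, and \eqref{Phib} gives $\Phi_{j-1}=O(1/\tau)$ because $p_{j-1}(0)>0$. Integrating \eqref{dual} thus shows that $\int_\R\Phi_j\zeta_jf_j\,ds$ is nonincreasing in $j$. Using \eqref{Phib} and $f_0=\pi_0$, we arrive at
\begin{equation}\label{L1}
\int_\R\pi_N^{-r}\zeta_Nf_N\,ds\le\int_\R\Phi_0\zeta_0\pi_0\,ds\le72a^5/\eps\,.
\end{equation}

One further step turns this into a pointwise bound. Write $g=g_{N+1}$ and $p=p_{N+1}$. For $t=e^s\le\tau_*$, the inequalities $g\le p$ and \eqref{gron} give
\[
g(t)e^{-2\int_t^{\tau_*}g}\le p(t)\Big(\frac{p(\tau_*)}{p(t)}\Big)^{1+r}\le p(\tau_*)\Big(\frac{a^2e^{s-s_*}}{q\pi_N(s)}\Big)^r\le Cp(\tau_*)\,\pi_N^{-r}(s)\,\zeta_N(s)\,.
\]
Here we also used $q\pi_N\le\pi_{N+1}\le a^2$ and $\eps\le r$. Since $v_N\,dt=f_N\,ds$, the definition of $v_{N+1}$ and \eqref{L1} yield the claim.
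\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{T.stab}}]
Adding $\eps q^k$ to both data does not increase $\Delta$, and by Lemma~\ref{L.wp}(b) it changes $p_k$ and $\tilde p_k$ by at most $\eps q^k$. We may therefore assume that both data are positive. Fix $k$, and let $d_j=d(p_{k-j}(0),\tilde p_{k-j}(0))$ and $\Delta_k=\sum_{j\ge0}r^jd_j$. We claim that $w=\tilde p-p$ satisfies
\begin{equation}\label{w}
w_k\le C(p_k+\tilde p_k)\Delta_k\,.
\end{equation}
This is clear if $d_0>1/3$. Otherwise let $n\ge0$ be such that $d_0,\dots,d_n\le1/3$. For $0\le j\le n$ we then have $|w_{k-j}(0)|\le3d_jp_{k-j}(0)\le p_{k-j}(0)$, and \eqref{pbounds} gives $w_{k-n}\le\tilde p_{k-n}\le4a^2p_{k-n}$ at all times. For every $i$,
\begin{equation}\label{convex}
\dot w_i+2g_i(w_i-qw_{i-1})=-(\tilde g_i-g_i)^2\le0\,.
\end{equation}
Together with \eqref{gron} this shows that $w_{k-j}\le3d_jp_{k-j}+L_{k-j}w_{k-j-1}$ for $0\le j<n$. We iterate and apply Lemma~\ref{L.lin} to each term, which gives
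\[
w_k\le C(\Delta_k+r^n)\,p_k\,.
\]
If there is a largest admissible $n$, then $d_{n+1}>1/3$ and so $r^{n+1}\le3\Delta_k$. If there is none, we let $n\to\infty$. This proves \eqref{w}.

Exchanging the two solutions gives the same bound for $|w_k|$. The bound for $\tilde g_k-g_k=w_k-qw_{k-1}$ follows from $qp_{k-1}\le p_k$, $q\tilde p_{k-1}\le\tilde p_k$ and $\Delta_{k-1}\le\Delta_k/r$. The second estimate in \eqref{stab} follows from the first and \eqref{pbounds}.

It remains to show that $r$ is optimal. Consider a solution with $p_0\equiv0$ and put $x_k=a-h_k$, so that $x_0=a$. Subtracting $h_k^2\le h_k+qh_{k-1}^2$ from $a^2=a+qa^2$ gives
\[
x_k\ge rx_{k-1}\Big(1-\frac{x_{k-1}}{2a}\Big)\,.
\]
The map on the right is increasing on $[0,a]$, and its $j$-th iterate at $a$ is at most $ar^j$. Consequently, for all $\tau$,
\begin{equation}\label{gap}
a-h_n\ge ar^n\prod_{j\ge0}(1-r^j/2)=cr^n\,,\qquad n\ge0\,.
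\end{equation}
Now take $\tilde p^0=e^{-b\eta}$ and $p^0=\tilde p^0\mathbf 1_{\{\eta>0\}}$. Since $\tau\tilde G(\tau,n)\to a$ as $\tau\to\infty$, we have $\sup_\tau\tau|G-\tilde G|(\tau,n)\ge cr^n$. Only terms with $j\ge n$ contribute to $\Delta(n)$, so \eqref{stab} fails if $r$ is decreased.
\end{proof}

\section{Solutions with finite mass}\label{S.rate}

We fix a fibre with $0<m<\infty$ and set
\[
T_k=T(\theta+k)\,,\quad u_k=T_kg_k(0)\,,\quad Q_k=\sum_{i>k}u_i\,,\quad D_k=\sum_{j\ge0}r^jQ_{k-j}\,.
\]
Then $\sum_ku_k=1$, $\bar g_k(0)=0$, $\bar p_k(0)=1/T_k$ and $p_k(0)=(1-Q_k)/T_k$. In this section $w=\bar p-p$, and $\bar L_k$ is the operator $L_k$ built from $\bar g_k$. Lemma~\ref{L.wp}(b) and Theorem~\ref{T.stab} give
\begin{equation}\label{pt}
w_k\ge0\,,\qquad|g_k-\bar g_k|\le CD_k\bar p_k\,.
\end{equation}
The identity in \eqref{convex}, written about $\bar p$, gives
\begin{equation}\label{duh}
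w_k=\frac{Q_k}{T_k}e^{-2\int_0^\tau\bar g_k}+\bar L_kw_{k-1}+\int_0^\tau e^{-2\int_t^\tau\bar g_k}(g_k-\bar g_k)^2(t)\,dt\,.
\end{equation}
We also need the two relations
\begin{equation}\label{special}
\bar L_k\bar g_{k-1}^2=\bar g_k^2\,,\qquad\bar L_k\bar g_k\ge r\bar g_{k+1}\,.
\end{equation}
The first follows on multiplying the equation for $\bar g_k$ by $2\bar g_k$. The second follows from
\[
\dot{\bar g}_{k+1}+2\bar g_k\bar g_{k+1}-(1+q)\bar g_k^2=-(\bar g_k-\bar g_{k+1})^2\le0\,.
\]

\begin{proof}[{\bf Proof of Theorem~\ref{T.rate}(i)}]
Let $E_\theta=\sum_kT_k|g_k-\bar g_k|$, so that $E=\int_0^1mE_\theta\,d\theta$. Fix $\tau$ and choose $n$ with $T_n\le\tau<T_{n+1}=T_n/q$.

For $k\le n$ we have $D_k\le r^{k-n}D_n$ and $T_k\bar p_k(\tau)\le a^2q^{n-k}$. Since $q<r$, \eqref{pt} shows that these $k$ contribute at most $CD_n$ to $E_\theta(\tau)$. For $k>n$ we use $L^1$-contractivity, as in \cite{LNV}. For almost all times,
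\[
\frac d{dt}T_k|g_k-\bar g_k|\le T_{k-1}|g_{k-1}^2-\bar g_{k-1}^2|-T_k|g_k^2-\bar g_k^2|\,.
\]
We sum over $n<k\le N$, integrate, and let $N\to\infty$. With \eqref{pt} and $g_n,\bar g_n\le\bar p_n\le1/T_n$ we get
\[
\sum_{k>n}T_k|g_k-\bar g_k|(\tau)\le Q_n+\int_0^\tau T_n|g_n^2-\bar g_n^2|\,dt\le Q_n+CD_n\frac\tau{T_n}\le CD_n\,.
\]
Finally,
\[
(1-r)D_n=\sum_iu_i\,r^{(n+1-i)_+}\le\sum_iu_i\min\{1,(T_i/\tau)^\kappa\}\,.
\]
Multiplying by $m$ and integrating in $\theta$ gives \eqref{upper}.

For the lower bound note that $E_\theta\ge T_nw_n$ by \eqref{pdef}. The first term in \eqref{duh} gives $E_\theta(\tau)\ge e^{-2/q}Q_n$. It remains to show that $E_\theta(\tau)\ge c\min\{1,(T_*/\tau)^\kappa\}$. This is trivial if $T_*=0$, and it follows from $Q_n=1$ if $T_*>\tau$. Otherwise $T_*=T_{l+1}$ with $l<n$. Then $p_l\equiv0$, and so $w_l=\bar p_l\ge\bar g_l\ge\bar g_{l+1}$ because $H_\alpha$ is nonincreasing. By \eqref{duh}, \eqref{special} and induction, $w_n\ge r^{n-l}\bar g_{n+1}$. As $\bar g_{n+1}(\tau)\ge H_\alpha(1)/\tau$, we conclude that
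\[
E_\theta(\tau)\ge qH_\alpha(1)\,r^{n-l}\ge c\,(T_*/\tau)^\kappa\,.
\]
Multiplying by $m$ and integrating gives \eqref{lower}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{T.rate}(ii)}]
By \eqref{sym} we may assume that $\theta=0$, $m=1$, and that the smallest occupied site is $k=0$. Then $T_k=q^{-k}$, $T_*=1$ and $\bar p_k(q^{-k}z)=q^k\bar p_0(z)$. The moment assumption says that $\sum_kr^{-k}Q_k<\infty$, so $D_k=O(r^k)$.

\emph{Step 1: an autonomous recursion.} Let $\mathcal X$ be the space of continuous functions $y$ on $[0,\infty)$ with a finite limit $\ell(y)=\lim_{z\to\infty}zy(z)$, normed by $\|y\|=\sup|y|/\bar p_0$. The functional $\ell$ is bounded. The functions $y_k(z)=(qr)^{-k}w_k(q^{-k}z)$ belong to $\mathcal X$, and \eqref{duh} becomes
\[
y_k=\cS y_{k-1}+e_k\,,\qquad(\cS y)(z)=\frac2r\int_0^z\bar g_0(t)\,e^{-2\int_t^z\bar g_0}\,y(t/q)\,dt\,,
\]
where $e_k$ comes from the first and last terms of \eqref{duh}. By \eqref{gron} and \eqref{pt}, these terms are at most $Q_k\bar p_k$ and $CD_k^2\tau\bar p_k^2\le CD_k^2\bar p_k$. Hence $\sum_{k\ge0}\|e_k\|<\infty$.

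Lemma~\ref{L.lin} gives $\|\cS^n\|\le C$ for all $n$. Moreover $\cS$ maps $\mathcal X$ into itself and preserves $\ell$. Indeed, $f=z\cS y$ solves
\[
z\frac{df}{dz}=-(2z\bar g_0-1)f+(1+q)\,z\bar g_0\,\frac zq\,y\Big(\frac zq\Big)\,,
\]
where $z\bar g_0\to a$ as $z\to\infty$, and $2a-1=(1+q)a$.

\emph{Step 2: the powers of $\cS$.} The relations \eqref{special} now read $\cS\bar g_0^2=(q/r)\bar g_0^2$ and $\cS\bar g_1\ge\bar g_1$. The functions $\cS^n\bar g_1/a$ thus increase with $n$. They are uniformly bounded and uniformly Lipschitz, so they converge locally uniformly to a bounded continuous function $Y$, which is positive on $(0,\infty)$.

Let $y\in\mathcal X$ and $\hat y=\cS y-\ell(y)\bar g_1/a$. The quotient $\hat y/\bar p_0$ vanishes at $0$ and at $\infty$, so $\hat y$ is a limit in $\mathcal X$ of functions with compact support in $(0,\infty)$. Each of these is bounded in modulus by a multiple of $\bar g_0^2$. Since $q<r$ and $\|\cS^n\|\le C$, it follows that $\|\cS^n\hat y\|\to0$. Therefore $\cS^ny\to\ell(y)Y$ locally uniformly.

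\emph{Step 3: conclusion.} By Step~1, $\ell(y_k)$ has a limit $\ell_\infty$, and
\[
\|y_{k+n}-\cS^ny_k\|\le C\sum_{j>k}\|e_j\|\,.
\]
Letting $n\to\infty$ and then $k\to\infty$ shows that $y_k\to\ell_\infty Y$ locally uniformly.

To identify $\ell_\infty$, let $a_k=\lim_{\tau\to\infty}h_k$. By \eqref{h}, $\pi_k\to a_k^2$ and $a_k^2=a_k+qa_{k-1}^2$. Also $a_{-1}=0$, and $a_k\ge1$ for $k\ge0$ by \eqref{pbounds}. These conditions determine the $a_k$. Hence $\ell(y_k)=r^{-k}(a^2-a_k^2)$ does not depend on the datum, and $\ell_\infty>0$ by \eqref{gap}.

With $z=\tau/T_k$ we have $r^k=(z/\tau)^\kappa$ and
\[
\tau(\bar g_k-g_k)=\tau(w_k-qw_{k-1})=zr^k\big[y_k(z)-r^{-1}y_{k-1}(z/q)\big]\,.
\]
The expansion follows with $\Lambda(z)=\ell_\infty z^{1+\kappa}[Y(z)-r^{-1}Y(z/q)]$. If $\Lambda$ vanished identically, then $Y(q^n)=r^{-n}Y(1)$ would be unbounded, which is not the case.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C.rate}]
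The first claim follows from \eqref{upper} by dominated convergence. The integral in \eqref{upper} equals $\kappa\tau^{-\kappa}\int_0^\tau t^{\kappa-1}\mu\{T>t\}\,dt$, which together with \eqref{lower} gives the second claim. If $\mu\neq0$ is supported in $[-R,R]$, then
\[
\int T^\kappa\,d\mu\le e^{\alpha\kappa R}\int_0^1m^{1-\kappa}\,d\theta<\infty\,,\qquad\int\min\{1,T_*^\kappa\}\,d\mu>0\,,
\]
and the third claim follows from \eqref{upper} and \eqref{lower}.
\end{proof}

\section{Domains of attraction}\label{S.dom}

\begin{proof}[{\bf Proof of Theorem~\ref{T.dom}(i)}]
For large $y$ we compare with the datum $\tilde p^0(\eta)=m(\eta)e^{-b(\eta-y)}/U(y)$. By \eqref{ss}, at time $\tau=U(y)$,
\[
\tau\tilde G(\tau,x+y)=H_b\big(x-b^{-1}\ln m(x+y)\big)\,.
\]
The triangle inequality and the scale invariance of $d$ give
\[
d(p^0,\tilde p^0)(x+y)\le d(Up^0,m)(x+y)+d\big(U(x+y)/U(y),e^{bx}\big)\,.
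\]
The right-hand side tends to zero in $L^1_{\rm loc}(dx)$ as $y\to\infty$. Since $d\le1$, the same is true of $\Delta(x+y)$, and the claim follows from \eqref{stab}. Note that this argument, along the times $\tau=U(y)$, does not use the continuity of $U$.
\end{proof}

The second step of the next proof is a version of the classical rigidity argument for regular variation, which was applied to the solvable kernels in \cite{MP}. The bounds \eqref{pbounds} take the place of an explicit solution formula.

\begin{proof}[{\bf Proof of Theorem~\ref{T.dom}(ii)}]
For large $y$ let $V(y)$ be the first time $\tau\ge1$ at which $\sigma(\tau)=y$. Then $V$ is strictly increasing and tends to infinity. Write $h=\tau G$ and $\pi=\tau p$. Since $h\le a$, we have, in $L^1_{\rm loc}$ as $y\to\infty$,
\[
h(V(y),\cdot+y)\to H\,,\qquad\pi(V(y),\cdot+y)\to\Pi:=\sum_{j\ge0}q^jH(\cdot-j)\,.
\]
Fix $z>0$, and let $\lambda\in[1,\infty]$ be a limit point of $V(y+z)/V(y)$. Along a suitable sequence of $y$ realizing $\lambda$, the following holds for almost every $x$: at the size $\eta=x+y+z$, the pair $(h,\pi)$ tends to $(H,\Pi)(x+z)$ at time $V(y)$, and to $(H,\Pi)(x)$ at time $V(y+z)$.

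\emph{Step 1: the shape of $H$.} As $h$ is nondecreasing in time, $H(x+z)\le H(x)$ almost everywhere. Since $z$ is arbitrary, we may take $H$ nonincreasing and right-continuous. Then $\Pi$ has the same properties. Because $H$ is not constant, $\Pi>0$ and $h_*:=H(+\infty)<a$. Also $\Pi(+\infty)=ah_*$.

Suppose that $h_*>0$. We integrate $\pi'=\pi-h^2$ between the two times above, using the monotonicity of $\pi$ and $h$. For almost all large $x$ this gives
\[
\Pi(x)-\Pi(x+z)\ge\big(\Pi(x+z)-H(x)^2\big)\ln\lambda\,.
\]
As $x\to\infty$, the left-hand side tends to zero and the factor in front of $\ln\lambda$ tends to $h_*(a-h_*)>0$. Hence $\lambda=1$. But then $0\le\pi'\le a^2$ gives $\Pi(x)=\Pi(x+z)$ for all $x$. So the monotone function $\Pi$ is constant, and $H=\Pi-q\Pi(\cdot-1)$ is constant too. This contradiction shows that $\Pi(+\infty)=0$.

\emph{Step 2: regular variation.} By \eqref{pbounds},
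\begin{equation}\label{trace}
(1-\pi)\,\tau p^0\le\pi\le\tau p^0\,,\qquad\text{and hence}\qquad d(\tau p^0,\pi)\le\pi\,.
\end{equation}
We apply this at the two times above and use $\Pi(x+z)\le\Pi(x)$ to find
\begin{equation}\label{ratio}
1-\Pi(x)\le\lambda\,\frac{\Pi(x+z)}{\Pi(x)}\le\frac1{1-\Pi(x)}\qquad\text{if }\Pi(x)<1\,.
\end{equation}
By right-continuity this holds for all such $x$. Thus $\lambda$ is finite and equals $\lim_{x\to\infty}\Pi(x)/\Pi(x+z)$, so the limit point is unique. The function $\lambda(z)=\lim_{y\to\infty}V(y+z)/V(y)$ is monotone and satisfies $\lambda(z+z')=\lambda(z)\lambda(z')$. Hence $\lambda(z)=e^{bz}$ for some $b\ge0$.

Now \eqref{ratio}, which holds for all $z>0$, and Cauchy's criterion show that $e^{bx}\Pi(x)$ has a limit $A\in(0,\infty)$ as $x\to\infty$. We have $b>0$ because $\Pi(+\infty)=0$, and $b\le\alpha$ because $\Pi(x)\ge q\Pi(x-1)$.

\emph{Step 3: the datum and the profile.} By \eqref{trace} and the triangle inequality, for every $R$,
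\[
\limsup_{y\to\infty}\int_R^{R+1}d(Vp^0,A)(x+y)\,dx\le\int_R^{R+1}\big[\Pi(x)+d\big(e^{bx}\Pi(x),A\big)\big]\,dx\,.
\]
The left-hand side does not depend on $R$, and the right-hand side tends to zero as $R\to\infty$. So \eqref{RV} holds with $V$ in place of $U$ and $m\equiv A$. The proof of part (i) then gives $H=H_b(\cdot-b^{-1}\ln A)$. Finally,
\[
U(y)=\frac b{A(e^b-1)}\int_y^{y+1}V(\eta)\,d\eta
\]
is continuous and strictly increasing, and $AU(y)/V(y)\to1$. It is therefore a time scale of index $b$ for which \eqref{RV} holds with $m\equiv1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C.unique}]
Let $\sigma(\tau)=b^{-1}\ln(1+\tau)$. The function $(1+\tau)^{-1}H(\eta-\sigma(\tau))$ is a bounded solution of \eqref{G}, and Theorem~\ref{T.dom}(ii) applies to it. Here $V(y)=e^{by}-1$, so the index found in Step~2 is the given $b$.
\end{proof}

{\small
\begin{thebibliography}{CMM10}
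\bibitem[BC81]{BC} Ph.~B\'enilan and M.~G. Crandall. Regularizing effects of homogeneous evolution equations. In \emph{Contributions to Analysis and Geometry}, pages 23--39. Johns Hopkins Univ. Press, 1981.
\bibitem[CGT11]{CGT} F.~Cagnetti, D.~Gomes, and H.~V. Tran. Convergence of a semi-discretization scheme for the Hamilton--Jacobi equation: a new approach with the adjoint method. arXiv:1106.0444.
\bibitem[CMM08]{CMM} J.~A. Ca\~nizo, S.~Mischler, and C.~Mouhot. Rate of convergence to self-similarity for Smoluchowski's coagulation equation with constant coefficients. arXiv:0811.1169.
\bibitem[CT19]{CT} J.~A. Ca\~nizo and S.~Throm. The scaling hypothesis for Smoluchowski's coagulation equation with bounded perturbations of the constant kernel. arXiv:1910.08015.
\bibitem[Eva10]{Ev} L.~C. Evans. Adjoint and compensated compactness methods for Hamilton--Jacobi PDE. \emph{Arch. Ration. Mech. Anal.}, 197:1053--1088, 2010.
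\bibitem[LNV16]{LNV} Ph.~Lauren\c{c}ot, B.~Niethammer, and J.~J.~L. Vel\'azquez. Oscillatory dynamics in Smoluchowski's coagulation equation with diagonal kernel. arXiv:1603.02929.
\bibitem[Ley05]{Le} F.~Leyvraz. Rigorous results in the scaling theory of irreversible aggregation kinetics. \emph{J. Nonlinear Math. Phys.}, 12 (suppl.~1), 2005. arXiv:math-ph/0602007.
\bibitem[MP04]{MP} G.~Menon and R.~L. Pego. Approach to self-similarity in Smoluchowski's coagulation equations. \emph{Comm. Pure Appl. Math.}, 57:1197--1232, 2004.
\bibitem[NV11]{NV} B.~Niethammer and J.~J.~L. Vel\'azquez. Self-similar solutions with fat tails for a coagulation equation with diagonal kernel. \emph{C. R. Math. Acad. Sci. Paris}, 349:559--562, 2011.
\bibitem[Sri09]{Sr} R.~Srinivasan. Rates of convergence for Smoluchowski's coagulation equations. arXiv:0905.3450.
\end{thebibliography}
}
\end{document}
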